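\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand*\F{\mathcal{F}}
\newcommand*\E{\mathcal{E}}
\newcommand*\V{\mathcal{V}}
\newcommand*\U{\mathcal{U}}
\newcommand*\one{\mathbf{1}}
\newcommand*\ltrue{\mathbf{tt}}
\newcommand*\lfalse{\mathbf{ff}}
\newcommand*\then{\mathbin{\triangleright}}

\begin{document}

\title[A Short Proof for Real-Time Energy Problems]{A Short Proof of the
  $\omega$-Algebra Theorem for Real-Time Energy Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cachera, Fahrenberg and Legay showed that real-time energy functions form a
  $^*$-continuous Kleene $\omega$-algebra, and that reachability, coverability
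  and B\"uchi acceptance are decidable for real-time energy automata.  We give
  a short proof of both results.  It rests on one observation: a cycle which
  finds no better charging rate can be cut out of a run.  This makes the
  algebra a homomorphic image of an algebra of languages, from which it
  inherits its axioms.  It also reduces the decision problems to linear
  inequalities along paths of quadratic length, which gives the
  exponential-time bound conjectured by these authors.
\end{abstract}

\maketitle

\section{Introduction}

A battery-powered device pays for its actions with energy, and it pays for
energy with time.  The \emph{real-time energy automata} of Cachera, Fahrenberg
and Legay~\cite{CFL19} model this trade: each state charges the battery at its
own rate, and each transition has a price.  Given an initial charge and a time
budget, one asks:
\begin{itemize}
\item \textit{Can a goal be reached?}
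\item \textit{Can it be reached with a prescribed charge left?}
\item \textit{Can it be visited infinitely often?}
\end{itemize}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[->, auto, st/.style={circle, draw, minimum size=8mm}]
    \node[st, label=below:dock] (d) at (0,0) {$10$};
    \node[st, label=below:yard] (y) at (3,0) {$1$};
    \node[st, double, label=below:goal] (g) at (6,0) {$0$};
    \draw (3,1) -- (y);
    \path (d) edge[bend left=20] node {$-1$} (y);
    \path (y) edge[bend left=20] node {$-1$} (d);
    \path (y) edge node {$-9$} (g);
  \end{tikzpicture}
  \caption{Rates are shown in states, prices on transitions.}\label{fi:robot}
\end{figure}

Consider the robot of Fig.~\ref{fi:robot}, which starts in the yard with one
unit of energy.  By charging there, it reaches the goal in $8$ time units.  By
making a detour to the dock, it needs only one.  So cycles can help.  A second
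detour cannot help, however: the time it uses may as well be added to the
first stay at the dock.  Our proof develops this remark.

The main result of~\cite{CFL19} has two parts.  First, the \emph{real-time
energy functions}, which give the best final charge in terms of initial charge
and time, form a locally closed semiring and, together with their infinite
products, a $^*$-continuous Kleene $\omega$-algebra (Corollary~4.20 and
Proposition~4.24 there).  Second, the behaviors of an automaton in this algebra
answer the three questions, and these are decidable (Theorems~5.1--5.4 there).
The proof uses normal forms for paths and a preorder on them, a polyhedral
induction to obtain associativity, separate arguments for the axioms of the
infinite product, and an analysis of the $\omega$-power.

We prove both parts, as Theorems~\ref{th:algebra}, \ref{th:behavior}
and~\ref{th:decidable}, without these steps.  We associate an energy function
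with each \emph{language} of transition labels.  A pigeonhole argument
(Lemma~\ref{le:short}) shows that in a regular language only the short words
matter.  It follows that concatenation of languages becomes composition of
functions, so that every axiom can be read off from languages.  The same lemma
gives local closedness and decides coverability.  B\"uchi acceptance reduces
to coverability of a single threshold for each accepting state.  No result
of~\cite{CFL19} is assumed.

\subsection*{Related work}

Our exchange step moves a delay to an earlier state whose rate is at least as
high.  It underlies Lemmas~4.7 and~4.10 of~\cite{CFL19}, and similar exchanges
are familiar from refueling problems~\cite{KMM07}.  Brihaye et
al.~\cite{BDG11} decide time-bounded reachability for a class of hybrid
automata by merging the delays of repeated cycles and then solving linear
constraints along paths of bounded length.  We follow that pattern.  Their
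model has no additive updates such as our prices, and their length bound is
exponential.  What we add is the pigeonhole argument on pairs of a state and a
best rate, and its use to derive the whole algebra from languages.

The notion of $^*$-continuous Kleene $\omega$-algebra, with languages as the
basic example, is due to \'Esik, Fahrenberg and Legay~\cite{EFL15}.  Bouyer et
al.~\cite{BFLM10} solve reachability and the existence of infinite runs for
one-clock priced timed automata under energy constraints.  Dziadek, Fahrenberg
and Schlehuber-Caissier~\cite{DFS22} solve B\"uchi problems for such automata
by searching for lassos, but without prices on transitions.  Our
Lemma~\ref{le:buchi} is also a lasso argument.  The idea that prices must
eventually vanish on an infinite run of finite duration appears in the proof of
\cite[Lemma~4.25]{CFL19}.

\section{Real-Time Energy Automata}

We calculate in $[0,\infty]$.  A sum with an infinite term is $\infty$, and so
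is a product with an infinite factor, even if the other factor is $0$.  This
matches \cite[Definition~4.1]{CFL19}, where an infinite delay always yields
infinite energy.  Remark~\ref{re:conv} covers the other natural conventions.

\begin{defi}
  A \emph{real-time energy automaton} (RTEA) $A=(S,s_0,F,T,r)$ is a finite
  directed multigraph on a set $S$ of states, with an initial state $s_0$, a
  set $F$ of accepting states, and a real \emph{rate} $r(s)\ge 0$ at each
  state.  Each transition $(s,p,b,s')\in T$ carries a real \emph{price}
  $p\le 0$ and a real \emph{bound} $b\ge -p$.
\end{defi}

A \emph{configuration} $(s,x,t)$ records a state, an energy $x\in[0,\infty]$
and a remaining time $t\in[0,\infty]$.  We write $(s,x,t)\leadsto(s',x',t')$
if, for some $(s,p,b,s')\in T$ and some \emph{delay} $d\in[0,\infty]$,
\[
  t=d+t',\qquad x+r(s)d\ge b,\qquad x'=x+r(s)d+p.
\]
A \emph{run} is a finite or infinite sequence of such steps.  The inputs of
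the following problems are $A$ and $x_0,t,y\in[0,\infty]$, and all runs start
in $(s_0,x_0,t)$.

\begin{prob}[State reachability]\label{pr:reach}
  Does some finite run end in $F$?
\end{prob}

\begin{prob}[Coverability]\label{pr:cover}
  Does some finite run end in $F$ with energy at least~$y$?
\end{prob}

\begin{prob}[B\"uchi acceptance]\label{pr:buchi}
  Does some infinite run visit $F$ infinitely often?
\end{prob}

Our algorithm applies only field operations and comparisons to the input
numbers.  It thus handles rationals, real algebraic numbers, and any computable
reals for which these operations are effective.  The algorithm
of~\cite{CFL19} also needs comparisons, and they cannot be avoided: from
$x_0=t=0$, a transition can be taken exactly when its bound is $0$.

\section{Weighted Automata over $^*$-Continuous Kleene $\omega$-Algebras}
\label{se:algebra}

\subsection{$^*$-Continuous Kleene $\omega$-Algebras}

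Let $(R,\vee,\cdot,\bot,1)$ be a semiring with idempotent addition, ordered so
that $\vee$ is the supremum.  It is \emph{locally closed} if, for each $x$, the
sequence $\bigvee_{n\le N}x^n$ is eventually constant.  It is a
\emph{$^*$-continuous Kleene algebra}~\cite{Koz94} if the suprema
$x^*=\bigvee_n x^n$ exist and $xy^*z=\bigvee_n xy^nz$.  The fixed-point axioms
of Kleene algebra follow: $yx^*$ solves $z=zx\vee y$, every solution dominates
each $yx^n$ by induction, and likewise for $x^*y$.

A \emph{$^*$-continuous Kleene $\omega$-algebra}~\cite{EFL15} consists of such
an algebra $R$, an idempotent left $R$-semimodule $V$ in which
$xy^*v=\bigvee_n xy^nv$, and an infinite product $R^\omega\to V$ satisfying
\begin{align}
  \textstyle\prod_n x_n&=\textstyle x_0\prod_n x_{n+1},\tag{C1}\\
  \textstyle\prod_n x_n&=\textstyle\prod_k(x_{n_k}\dotsm x_{n_{k+1}-1})
    \quad\text{for unbounded }0=n_0\le n_1\le\dotsb,\tag{C2}\\
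  \textstyle\prod_n x_n(y\vee z)&=\textstyle
    \bigvee_{x_0',x_1',\dotsc\in\{y,z\}}\prod_n x_nx_n',\tag{C3}\\
  \textstyle\prod_n x^*y_n&=\textstyle
    \bigvee_{k_0,k_1,\dotsc\ge0}\prod_n x^{k_n}y_n.\tag{C4}
\end{align}

All these axioms hold for languages.  Here $R$ consists of sets of finite words
and $V$ of sets of finite or infinite words, suprema are unions, products are
concatenations, and $\prod_nK_n=K_0K_1\dotsm=\{w_0w_1\dotsm\mid w_n\in K_n\}$.
Indeed, (C1) and (C2) regroup the factors of a word, while (C3) and (C4)
record from which member of a union each factor is taken.

\subsection{Weighted Automata}

A weighted automaton $A$ is given by a square matrix $M$ over $R$ and the
indicator vectors $\alpha$ and $\kappa$ of its initial and accepting states.
Split $M$ into blocks $M_{11},M_{12},M_{21},M_{22}$, where index $1$ refers to
the accepting states and $2$ to the others.  The \emph{finite behavior} and the
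\emph{B\"uchi behavior} of $A$ are
\begin{equation}\label{eq:behavior}
  |A|=\alpha M^*\kappa,\qquad
  \|A\|=\alpha\begin{pmatrix}N^\omega\\ M_{22}^*M_{21}N^\omega\end{pmatrix},
  \quad\text{where } N=M_{11}\vee M_{12}M_{22}^*M_{21}.
\end{equation}
Here $M^*=\bigvee_nM^n$ and
$N^\omega_i=\bigvee_{i_1,i_2,\dotsc}N_{i,i_1}N_{i_1,i_2}\dotsm$.

\section{Real-Time Energy Functions}

We first recall the objects defined in~\cite{CFL19}.  Let $L$ be $[0,\infty]$
with a new least element $\bot$, which stands for failure.  Let $\F$ and $\V$
be the sets of monotone maps from $L\times[0,\infty]$ to $L$ and to
$\{\lfalse<\ltrue\}$, respectively, which take their least value when the
first argument is $\bot$.  Suprema are taken pointwise, $\bot$ also denotes the
least map, and $\one(x,t)=x$.  For $f\in\F$ and $g\in\F\cup\V$, put
\[
  (f\then g)(x,t)=\bigvee_{t_1+t_2=t}g(f(x,t_1),t_2).
\]
For $f_0,f_1,\dotsc\in\F$, put $(\prod_nf_n)(x,t)=\ltrue$ iff there are times
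$t_n$ with $\sum_nt_n=t$ such that the sequence $x_0=x$,
$x_{n+1}=f_n(x_n,t_n)$ avoids $\bot$.  By monotonicity, ``$=t$'' may be
replaced by ``$\le t$'' in both definitions.

An \emph{atom} is a triple $a=(r,p,b)$ with $r\in[0,\infty]$ and real $p\le0$
and $b\ge-p$.  Its function is
\[
  f_a(x,t)=\begin{cases}
    x+rt+p&\text{if }x\ne\bot\text{ and }x+rt\ge b,\\
    \bot&\text{otherwise.}
  \end{cases}
\]
Finite rates give the atomic functions of~\cite{CFL19}, and $r=\infty$ gives
the remaining generator $\top$ used there.

\begin{defi}
  The set $\E$ of \emph{real-time energy functions} is the closure of $\bot$,
  the unit $\one$ and all $f_a$ under $\vee$ and $\then$.  The set
  $\U\subseteq\V$ is the closure of the infinite products of elements of $\E$
  under $\vee$ and the maps $v\mapsto f\then v$ for $f\in\E$.
\end{defi}

\subsection{Executions}

Let $w=a_1a_2\dotsm$ be a finite or infinite word of atoms
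$a_i=(r_i,p_i,b_i)$.  An \emph{execution} of $w$ from $(x,t)\in[0,\infty]^2$
assigns a delay $d_i\in[0,\infty]$ to each position so that
\begin{equation}\label{eq:exec}
  \sum_id_i\le t
  \qquad\text{and}\qquad
  x+\sum_{l\le i}r_ld_l+\sum_{l<i}p_l\ \ge\ b_i\quad\text{for all }i.
\end{equation}
The energy after $i$ letters is $x+\sum_{l\le i}(r_ld_l+p_l)\ge0$.  For finite
$w$, the final energy is called the \emph{output}.

\begin{lem}\label{le:max}
  If a finite word has an execution from $(x,t)$, then it has one with
  greatest output.
\end{lem}

\begin{proof}
  If $t=\infty$, make all delays infinite.  If $t<\infty$, each condition
  in~\eqref{eq:exec} is a non-strict linear inequality in the delays, or is
  always true because $x$ or one of its rates is $\infty$.  So the executions
  form a compact polytope, on which the output is affine or constantly
  $\infty$.
\end{proof}

\begin{defi}
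  For a set $K$ of finite words, $\varphi_K(x,t)$ is the supremum of the
  outputs of all executions from $(x,t)$ of words in $K$.  For a set $W$ of
  finite or infinite words, $\psi_W(x,t)=\ltrue$ iff some word in $W$ has an
  execution from $(x,t)$.  There are no executions from $x=\bot$, and the empty
  supremum is $\bot$.
\end{defi}

Increasing $x$ or $t$ preserves an execution and does not lower its output, so
$\varphi_K\in\F$ and $\psi_W\in\V$.  By definition, $\varphi$ and $\psi$ send
arbitrary unions to suprema, and
\[
  \varphi_\emptyset=\bot,\qquad \varphi_{\{\varepsilon\}}=\one,\qquad
  \varphi_{\{a\}}=f_a.
\]

\subsection{Short Executions}

A language is \emph{regular} if it is accepted by a finite, possibly
nondeterministic, automaton whose finitely many transitions are labeled with
atoms.

\begin{lem}\label{le:short}
  Let $K$ be accepted by an automaton with $n$ states whose labels have at
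  most $m$ different rates.  Then every value $\varphi_K(x,t)\ne\bot$ is the
  output of an execution from $(x,t)$ of a word in $K$ of length at most $nm$.
\end{lem}

\begin{proof}
  Take an execution $d_1,\dotsc,d_k$ of a word $a_1\dotsm a_k\in K$ with
  $k>nm$, and let $q_0,\dotsc,q_k$ be an accepting path for this word.  Put
  $\rho_i=\max(r_1,\dotsc,r_i)$.  There are $1\le i<j\le k$ with
  $(q_i,\rho_i)=(q_j,\rho_j)$.  Choose $h\le i$ with $r_h=\rho_i$.

  Delete the cycle $a_{i+1}\dotsm a_j$ and add its duration
  $D=d_{i+1}+\dotsb+d_j$ to $d_h$.  The new word is in $K$, and the total delay
  is unchanged.  The deleted letters have rates at most $\rho_j=r_h$ and prices
  at most $0$, so
  \[
    r_hD\ \ge\ \sum_{l=i+1}^{j}(r_ld_l+p_l).
  \]
  In the bound conditions of~\eqref{eq:exec}, positions before $h$ are
  unaffected, positions $h,\dotsc,i$ gain $r_hD\ge0$, and positions after $j$
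  gain $r_hD$ in place of the displayed sum.  So does the output.  We thus
  have an execution of a shorter word of $K$ whose output is at least as
  large.

  By repetition, only the finitely many words of length at most $nm$ matter
  for $\varphi_K$.  Lemma~\ref{le:max} applies to each of them.
\end{proof}

\subsection{Finite and Infinite Products}

\begin{lem}\label{le:hom}
  For regular languages $K,K_0,K_1,\dotsc$ and any set $W$ of finite or
  infinite words,
  \[
    \varphi_{K_0}\then\varphi_{K_1}=\varphi_{K_0K_1},\qquad
    \varphi_K\then\psi_W=\psi_{KW},\qquad
    \prod_n\varphi_{K_n}=\psi_{K_0K_1\dotsm}.
  \]
\end{lem}

\begin{proof}
  For ``$\ge$'', cut an execution of a word of the concatenation into its
  factors, and let $t_n$ be the time spent in the $n$th factor.  Each piece is
  an execution which starts from the output of the previous one.  By induction
  and monotonicity, supplying the times $t_n$ to the functions on the left
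  gives energies at least as large as these outputs.  In the second equation,
  the last piece then witnesses $\psi_W$.

  For ``$\le$'', fix a division of $t$ into times $t_n$ for which the left side
  does not fail.  By Lemma~\ref{le:short}, each successive value
  $x_{n+1}=\varphi_{K_n}(x_n,t_n)$ is the output of an execution from
  $(x_n,t_n)$ of a word in $K_n$.  In the second equation, the first piece is
  obtained in this way from $K$, and the last from the definition of $\psi_W$.
  Joining the pieces gives an execution from $(x,t)$ of a word of the
  concatenation.  In the first equation, its output is $x_2$.
\end{proof}

\begin{thm}\label{th:algebra}
  $\E=\{\varphi_K\mid K\text{ regular}\}$ is a locally closed idempotent
  semiring, and $(\E,\U)$ is a $^*$-continuous Kleene $\omega$-algebra.
\end{thm}

\begin{proof}
  The map $\varphi$ takes $\emptyset$, $\{\varepsilon\}$, $\{a\}$, union and
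  concatenation to $\bot$, $\one$, $f_a$, $\vee$ and $\then$.  So $\E$ is the
  image of the finite languages, and it inherits the laws of an idempotent
  semiring.  By Lemma~\ref{le:short}, the regular languages have the same
  image.

  For $f=\varphi_K$ with $K$ regular, $\bigvee_nf^n=\varphi_{K^*}$.  By
  Lemma~\ref{le:short}, a finite subset of $K^*$ has the same function, and
  this subset lies in $K^0\cup\dotsb\cup K^N$ for some $N$.  Hence
  $f^*=\varphi_{K^*}=\bigvee_{n\le N}f^n$, and $\E$ is locally closed.

  By Lemma~\ref{le:hom}, every element of $\U$ has the form $\psi_W$.  Given an
  instance of any remaining axiom, represent its arguments by languages, using
  regular ones for those in $\E$.  Since $\varphi$ and $\psi$ preserve unions,
  stars and all three products, its two sides are the images of the two sides
  of the same axiom for languages, and these are equal.  For example, (C4) is
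  the image under $\psi$ of
  \[
    K^*K_0K^*K_1\dotsm=\bigcup_{k_0,k_1,\dotsc\ge0}K^{k_0}K_0K^{k_1}K_1\dotsm.
  \]
  The pointwise suprema in these identities have their values in $\E$ or $\U$,
  so they are suprema there too.
\end{proof}

\section{Decidability}

Let $A=(S,s_0,F,T,r)$ be an RTEA, and label each transition $(s,p,b,s')$ with
the atom $(r(s),p,b)$.  Let $M_{s,s'}$ be the supremum of the $f_a$ over the
labels $a$ of transitions from $s$ to $s'$.  This makes $A$ a weighted
automaton over $\E$.

The delays of a run from $(s_0,x_0,t)$ form an execution from $(x_0,t)$ of the
label of its path, with the same energies.  Conversely, every execution of the
label of a path from $s_0$ gives a run: take the remaining time to be $t$ minus
the delays so far, or $\infty$ if $t=\infty$.

\begin{thm}\label{th:behavior}
  Problems~\ref{pr:reach}, \ref{pr:cover} and~\ref{pr:buchi} have a positive
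  answer iff, respectively,
  \[
    |A|(x_0,t)\ne\bot,\qquad |A|(x_0,t)\ge y,\qquad \|A\|(x_0,t)=\ltrue.
  \]
\end{thm}

\begin{proof}
  Evaluate~\eqref{eq:behavior} over languages, with sets of labels as matrix
  entries.  The first formula gives the set $K$ of labels of finite paths from
  $s_0$ to $F$.  The entries of $N$ and of $M_{22}^*M_{21}$ are regular, and
  describe the paths from a state to the next visit to $F$.  So the second
  formula gives the set $W$ of labels of paths from $s_0$ which visit $F$
  infinitely often.  Such a set, for any starting state, is a finite union of
  sets $XYYY\dotsm$ with $X$ and $Y$ regular, so $\psi$ maps it into $\U$.

  Applying $\varphi$ and $\psi$ yields $|A|=\varphi_K$ and $\|A\|=\psi_W$.  The
  claims follow, since the supremum in $\varphi_K$ is attained by
  Lemma~\ref{le:short}.
\end{proof}

A \emph{cycle} is a nonempty closed path.  For a state $s$ on a cycle, let
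$\beta_s$ be the least $b$ such that some cycle through $s$ has all prices $0$
and all bounds at most $b$.  If there is no such $b$, let $\beta_s=\infty$.
We can compute $\beta_s$ by one graph search for each bound occurring in $A$.

\begin{lem}\label{le:buchi}
  Problem~\ref{pr:buchi} has a positive answer iff, for some $s\in F$ on a
  cycle, a finite run from $(s_0,x_0,t)$ ends in $s$ with energy at least
  $\beta_s$.
\end{lem}

\begin{proof}
  Given such a run, repeat forever and without delays a cycle which defines
  $\beta_s$, or any cycle through $s$ if $\beta_s=\infty$.  The energy stays
  constant and meets every bound.

  Conversely, take a run which visits $s\in F$ infinitely often.  Then $s$
  lies on a cycle.  Let $\rho$ be the largest rate on the run, so that the
  total energy gained by waiting is at most $\rho t$.

  Suppose that $x_0+\rho t<\infty$.  The energy is never negative and $T$ is
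  finite, so from some point on all prices are $0$.  Between two later visits
  to $s$ the energy does not decrease.  At the second visit it is therefore at
  least every bound on the cycle just traversed, and hence at least $\beta_s$.

  Otherwise $x_0=\infty$, or $\rho t=\infty$.  In the latter case $t=\infty$,
  and we may make one delay at rate $\rho$ infinite.  In both cases the run
  later arrives in $s$ with energy $\infty\ge\beta_s$.
\end{proof}

\begin{thm}\label{th:decidable}
  Problems~\ref{pr:reach}, \ref{pr:cover} and~\ref{pr:buchi} are decidable.
  Their answers can be read off from the real-time energy functions
  $g_s=(\alpha M^*)_s$, which are computed from $A$ alone.
\end{thm}

\begin{proof}
  We have $g_s=\varphi_{K_s}$, where $K_s$ is the set of labels of paths from
  $s_0$ to $s$.  By Lemmas~\ref{le:short} and~\ref{le:buchi}, each problem is a
  finite disjunction of conditions $g_s(x_0,t)\ge z$, with $z=0$, $z=y$ and
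  $z=\beta_s$, respectively.  By Lemma~\ref{le:short} again, such a condition
  holds iff some path from $s_0$ to $s$ of length at most $|S|^2$ has an
  execution with output at least $z$.

  Fix one of these finitely many paths.  If $x_0=\infty$, the answer is yes.
  If $t=\infty$, evaluate the path with all delays infinite.  If $x_0$ and $t$
  are finite, the answer is no for $z=\infty$.  For finite $z$, we must solve a
  finite system of linear inequalities in nonnegative delays,
  namely~\eqref{eq:exec} together with $x_0+\sum_l(r_ld_l+p_l)\ge z$.

  Fourier--Motzkin elimination~\cite[Section~12.2]{Sch86} removes variables
  from a finite system of linear inequalities, using only field operations and
  comparisons.  Eliminate the delays and keep $x_0,t,z$ as variables.  Over all
  the paths, this describes the finite solutions of $g_s(x_0,t)\ge z$ as an
  explicit finite union of polyhedra, which depends only on $A$ and $s$.
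\end{proof}

This completes the proof of the main result.  The length bound also settles
the complexity conjecture in \cite[Section~1]{CFL19}.

\begin{cor}
  When the finite input numbers are rationals written in binary, the three
  problems are in $\mathrm{NP}$, and hence decidable in exponential time.
\end{cor}

\begin{proof}
  Guess $s$ and a path of length at most $|S|^2$.  Feasibility of a rational
  system of linear inequalities is decidable in polynomial
  time~\cite[Chapter~13]{Sch86}.
\end{proof}

\begin{rem}\label{re:conv}
  If rate $0$ is taken to yield no energy even over an infinite delay, then
  all proofs above hold unchanged.

  One may also forbid infinite delays in runs, so that $t=\infty$ just means
  that there is no deadline.  The three problems remain decidable, and only
  $t=\infty$, $x_0<\infty$ needs attention.  The cycle deletion in
  Lemma~\ref{le:short} keeps delays finite, so for coverability we simply drop
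  the time constraint from the linear systems.  Lemma~\ref{le:buchi} gains an
  alternative: some run reaches a state of positive rate which lies on a cycle
  through $F$.  This suffices, as one can charge there for each round.
  Conversely, an accepting run either visits such a state, or sees positive
  rates only finitely often.  In the second case it gains finite energy, and
  the finite case of the proof of Lemma~\ref{le:buchi} applies.
\end{rem}

\begin{rem}
  Lemma~\ref{le:buchi} replaces \cite[Lemma~4.25]{CFL19}.  For finite $t$, that
  lemma states that $(\prod_nf)(x,t)=\ltrue$ iff some $u=f(x,t_0)\ne\bot$ with
  $t_0\le t$ satisfies $f(u,0)\ge u$.  This overlooks that several rounds of
  $f$ may be needed before such a $u$ is reached.  Take
  $f=\varphi_{\{a_1,\,a_2a_3,\,a_4\}}$ with $a_1=(1,-1,1)$, $a_2=(0,0,2)$,
  $a_3=(100,-1,1)$ and $a_4=(0,0,50)$, and let $(x,t)=(0,4)$.  Every candidate
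  $u$ is at most $3$ and has $f(u,0)<u$.  Yet $a_1a_2a_3a_4a_4\dotsm$ has the
  execution $3,0,1,0,0,\dotsc$.
\end{rem}

\section{Conclusion}

The algebra of real-time energy functions and the decidability of the
associated problems both follow from the deletion of cycles which do not
improve the best rate.  The deletion uses that prices are non-positive and that
energy is constrained only from below.  The passage from languages to functions
uses only monotonicity and the existence of optimal executions, so it may apply
to other timed resource models.  We have not tried to optimize the complexity;
methods for refueling problems~\cite{KMM07} are a natural starting point for
doing so.

\end{document}
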